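# The barrier for rank methods by one step of Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efremenko, Garg, Oliveira and Wigderson proved that rank methods cannot give lower bounds above $2^d n^{\lfloor d/2\rfloor}$ for tensor rank, or above $(d+1)\binom{n+\lfloor d/2\rfloor}{n}$ for Waring rank. We give a short extremal proof of both bounds. At a simple element whose matrix has maximal rank, we take the left and right kernels of the Taylor terms of order up to about $d/2$. These kernels cut out a zero block in every matrix of the method, since pivoting on a nonzero entry of that block would contradict maximality. The proof uses no matrix factorization, rational functions, power series or schemes.

## 1. Introduction

A *rank method* is a linear map $L$ from tensors or polynomials to matrices of any fixed size. Suppose $L$ has rank at most $r$ on every simple element, meaning a rank-one tensor or a $d$-th power of an affine form. Then writing $f$ as a sum of simple elements takes at least $\operatorname{rk}L(f)/r$ terms. The main theorem of [EGOW] limits this ratio.

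**Theorem 1** ([EGOW, Theorems 4.4 and 4.2]). *Let $\mathbb F$ be an infinite field, let $n,d\ge 1$, and let $L$ be a linear map with values in $\mathbb F^{m\times m}$.*

**(T)** *If $L$ is defined on $(\mathbb F^n)^{\otimes d}$ and has rank at most $r$ on every rank-one tensor, then for every tensor $f$,*
$$\operatorname{rk}L(f)\le r\,2^d\,n^{\lfloor d/2\rfloor}.$$

**(W)** *If $L$ is defined on $\mathbb F[z_1,\dots,z_n]_{\le d}$ and $\operatorname{rk}L(\ell^d)\le r$ for every affine form $\ell$, then for every linear combination $f$ of such powers,*
$$\operatorname{rk}L(f)\le r\,(d+1)\binom{n+\lfloor d/2\rfloor}{n}.$$
*If the characteristic is $0$ or greater than $d$, this holds for every $f$ of degree at most $d$.*

### Previous proofs

**Factorization.** The proof in [EGOW] views $L$ on simple elements as a polynomial matrix, and then:

1. bounds its rank over the field of rational functions;
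2. writes it as a sum of $r$ outer products of rational vectors;
3. shifts the variables, expands the denominators in power series, and truncates;
4. splits the factors into homogeneous or set-multilinear components;
5. bounds the rank of the coefficient space of each piece.

Garg, Makam, Oliveira and Wigderson [GMOW] follow the same strategy and sharpen the constants. For three-dimensional tensors they replace $8n$ by $6n-4$. Moshkovitz and Zhu [MZ] extend the set-multilinear decomposition to all fields, with a loss in the constant, using Schur complements over localized rings.

**Cactus rank.** Gałązka [Ga1] and, in general, Buczyński [Bu] show that rank methods also give lower bounds on cactus rank. Upper bounds on cactus rank [BR, Ga2] then yield the barrier, again with $6n-4$. This route uses vector bundles on finite schemes and apolarity.

**Moments.** For tensors with $d=3$ over $\mathbb C$, Lovitz [Lo] recently obtained the ratio $2n-2+2/(n+1)$, which is optimal for odd $n$. His proof uses a Kempf–Ness normalization and a fourth-moment inequality. We do not recover that constant.

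### What is new

The contribution is a simpler proof of the whole of Theorem 1. We keep from [EGOW] the polynomial matrix, the expansion about a well-chosen point and the split at degree $d/2$. But we never decompose the matrix into outer products. Lemma 2 below, a statement in one variable proved by a single pivot, takes the place of steps 1–4. What remains is a count of codimensions.

Sections 2 and 3 contain the complete proof and use no outside result. They also give the known constant $6n-4$ at no extra cost. Section 4 is a supplement which extends Theorem 1 to finite fields with at least $d\cdot\max(n,3)$ elements, independently of $m$ and $r$.

## 2. The pivot lemma

In Sections 2 and 3 the field $\mathbb F$ is infinite. Rank cannot go up in a limit: for any matrix $Q(t)$ over $\mathbb F[t]$,
$$\operatorname{rk}Q(0)\le \operatorname{rk}Q(\tau)\quad\text{for all but finitely many }\tau\in\mathbb F. \tag{$*$}$$
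This holds because a minor that is nonzero at $0$ has finitely many roots.

**Lemma 2.** *Let $P(t)$ be a matrix over $\mathbb F[t]$ of degree at most $d$, with $\operatorname{rk}P(\tau)\le\operatorname{rk}P(0)$ for all $\tau\in\mathbb F$. Let $u$ be a constant row vector and $v$ a constant column vector. If $t^a$ divides $uP$, $t^b$ divides $Pv$, and $a+b>d$, then $uPv=0$.*

*Proof.* Suppose $g=uPv$ is nonzero, with lowest term $ct^j$. Since $j\le d<a+b$,
$$Q=t^{-j}\bigl(gP-(Pv)(uP)\bigr)$$
is a polynomial matrix with $Q(0)=cP(0)$. Take any $\tau\neq0$ with $g(\tau)\ne0$. Then $Q(\tau)$ kills $\ker P(\tau)$. It also kills $v$, which is not in $\ker P(\tau)$. Hence $\operatorname{rk}Q(\tau)<\operatorname{rk}P(\tau)\le\operatorname{rk}Q(0)$, contradicting $(*)$. ∎

Up to a scalar, $Q$ is the result of one step of Gaussian elimination with pivot $uPv$, also known as Wedderburn's rank reduction [We]. The case $d=a=b=1$ of the lemma is a classical lemma of Flanders [Fl].

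**Example: the $6n-4$ barrier.** For three-dimensional tensors, the lemma is almost the entire proof. Let $p_1\otimes p_2\otimes p_3$ maximize $\operatorname{rk}L$ among rank-one tensors. Let $U$ and $V$ be the common left and right kernels of all the matrices
$$L(x\otimes p_2\otimes p_3),\qquad L(p_1\otimes y\otimes p_3),\qquad L(p_1\otimes p_2\otimes z).$$
Extending each $p_i$ to a basis shows that $3n-2$ of these matrices span the rest. So $U$ and $V$ have codimension at most $r(3n-2)$. For $u\in U$ and $v\in V$, apply Lemma 2 with $a=b=2$ to
$$P(t)=L\bigl((p_1+tx)\otimes(p_2+ty)\otimes(p_3+tz)\bigr).$$
The coefficient of $t^3$ gives $uL(x\otimes y\otimes z)v=0$. By linearity every $L(f)$ vanishes on $U\times V$, so its rank is at most $r(6n-4)$.

## 3. Proof of Theorem 1

Both parts follow from one statement.

**Proposition 3.** *Let $M(x)=\sum_e M_ex^e$ be a matrix of polynomials of degree at most $d$ in $N$ variables, with rank at most $r$ at every point of $\mathbb F^N$. Suppose that, for each $k$, at most $h_k$ monomials of degree $k$ divide some monomial occurring in $M$. Then every linear combination $A$ of the coefficients $M_e$ satisfies*
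$$\operatorname{rk}A\le r\sum_{k=0}^d h_{\min(k,\,d-k)}.$$

*Proof.* Choose $p\in\mathbb F^N$ maximizing $\operatorname{rk}M(p)$, and write
$$M(p+tx)=\sum_{k=0}^d t^kH_k(x).$$
The matrix $H_k$ is homogeneous of degree $k$ and involves at most $h_k$ monomials. Let $U_j$ and $V_j$ be the common left and right kernels of all $H_k(x)$ with $k<j$ and $x\in\mathbb F^N$. In particular, $U_0$ and $V_0$ are the whole spaces. Put $a=\lfloor d/2\rfloor+1$ and $b=\lceil d/2\rceil$, so that $a+b=d+1$.

*The zero block.* Let $u\in U_a$ and $v\in V_b$. For each $x\in\mathbb F^N$, Lemma 2 applied to $P(t)=M(p+tx)$ gives $uM(p+x)v=0$. So $uMv$ is the zero polynomial, and therefore $uAv=0$. In bases extending bases of $U_a$ and $V_b$, the nonzero entries of $A$ are thus covered by $\operatorname{codim}U_a$ rows and $\operatorname{codim}V_b$ columns. Hence
$$\operatorname{rk}A\le\operatorname{codim}U_a+\operatorname{codim}V_b.$$

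*Its size.* Fix $x\in\mathbb F^N$. The restriction of $t^{-k}M(p+tx)$ to $V_k$ is polynomial in $t$ and has rank at most $r$ for $t\ne0$. By $(*)$, its value $H_k(x)|_{V_k}$ at $t=0$ also has rank at most $r$.

The values of $H_k$ span a space of dimension at most $h_k$. So $V_{k+1}$ is the common kernel, inside $V_k$, of at most $h_k$ of these values. This gives $\dim V_k-\dim V_{k+1}\le rh_k$, and by transposition the same holds for the $U_k$. Therefore
$$\operatorname{rk}A\le r\sum_{k<a}h_k+r\sum_{k<b}h_k=r\sum_{k=0}^d h_{\min(k,\,d-k)}.\qquad∎$$

**Proof of (T).** Take
$$M(x)=L(y_1\otimes\dots\otimes y_d),\qquad y_i=(1,x_{i2},\dots,x_{in}).$$
The coefficients of $M$ are the images of the standard basis tensors, so their span contains every $L(f)$. Each monomial uses at most one variable from each $y_i$, so we may take $h_k=\binom dk(n-1)^k$. Proposition 3 gives
$$\operatorname{rk}L(f)\le r\sum_{k=0}^d\binom dk(n-1)^{\min(k,\,d-k)}, \tag{1}$$
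which is at most $r\,2^dn^{\lfloor d/2\rfloor}$. ∎

**Proof of (W).** Take
$$M(x)=L\bigl((1+x_1z_1+\dots+x_nz_n)^d\bigr)=\sum_{|e|\le d}M_ex^e.$$
For $\ell=c_0+c_1z_1+\dots+c_nz_n$ we have $L(\ell^d)=\sum_e c_0^{d-|e|}c_1^{e_1}\cdots c_n^{e_n}M_e$. So $L(f)$ lies in the span of the $M_e$ whenever $f$ is a linear combination of powers. In characteristic $0$ or greater than $d$, this is true of every $f$ of degree at most $d$, because $M_e$ is $L(z^e)$ times a nonzero multinomial coefficient.

There are $\binom{n+j}{n}$ monomials of degree at most $j$ in $n$ variables. Proposition 3 therefore gives
$$\operatorname{rk}L(f)\le r\binom{n+\lfloor d/2\rfloor}{n}+r\binom{n+\lceil d/2\rceil-1}{n}\le 2r\binom{n+\lfloor d/2\rfloor}{n}. \tag{2}$$
Since $2\le d+1$, this proves (W). ∎

Some restriction on $f$ is necessary in small characteristic. For example, in characteristic $2$ with $d=2$, the map $L$ can vanish on all squares of affine forms without vanishing on $z_1$.

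## 4. Supplement: finite fields

The proofs in [EGOW] are written for characteristic zero, and that paper remarks that the results hold over all large enough fields. We include this case with an explicit threshold.

**Proposition 4.** *Theorem 1 also holds over $\mathbb F_q$ whenever $q\ge d\cdot\max(n,3)$.*

We pass to the algebraic closure by counting multiplicities, as Moshkovitz and Zhu [MZ] do for multilinear matrices. We use the multiplicity Schwartz–Zippel lemma [DKSS]: *the orders of vanishing of a nonzero polynomial $D\in\mathbb F_q[x_1,\dots,x_N]$ at the points of $\mathbb F_q^N$ sum to at most $q^{N-1}\deg D$.*

*Proof.* If $d=1$, or if $n=1$ in (T), every nonzero $f$ is simple and there is nothing to prove. Exclude these cases.

Let $M$ be the matrix from the proof of (T) or (W). It has rank at most $r$ on $\mathbb F_q^N$. Let $\rho$ be its maximal rank over $\overline{\mathbb F}_q$. We claim that
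$$\rho\le \frac{q}{q-d}\,r.$$
We may assume $\rho>r$. Choose a $\rho\times\rho$ submatrix whose determinant $D$ is a nonzero polynomial. Then $\deg D\le d\rho$. For any $p\in\mathbb F_q^N$, invertible constant row operations make at least $\rho-r$ rows of this submatrix vanish at $p$. So $D$ vanishes to order at least $\rho-r$ at $p$. The quoted lemma gives $q(\rho-r)\le d\rho$, which is the claim.

Now apply Proposition 3 over $\overline{\mathbb F}_q$. Extending the field does not change the rank of $L(f)$, so (1) and (2) hold with $r$ replaced by $rq/(q-d)$.

For (T), the sum in (1) is at most $2^d(n-1)^{\lfloor d/2\rfloor}\le\frac{n-1}{n}\,2^dn^{\lfloor d/2\rfloor}$, and $q\ge dn$ gives $q/(q-d)\le n/(n-1)$. For (W), $q\ge3d$ gives $2q/(q-d)\le3\le d+1$. ∎

## References

[BR] A. Bernardi and K. Ranestad. On the cactus rank of cubic forms. *J. Symbolic Comput.* 50 (2013), 291–297.

[Bu] J. Buczyński. Cactus barriers. arXiv:2602.11309, 2026.

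[DKSS] Z. Dvir, S. Kopparty, S. Saraf and M. Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. *SIAM J. Comput.* 42 (2013), 2305–2328.

[EGOW] K. Efremenko, A. Garg, R. Oliveira and A. Wigderson. Barriers for rank methods in arithmetic complexity. *ITCS 2018*. arXiv:1710.09502. Theorem numbers refer to the arXiv version.

[Fl] H. Flanders. On spaces of linear transformations with bounded rank. *J. London Math. Soc.* 37 (1962), 10–16.

[Ga1] M. Gałązka. Vector bundles give equations of cactus varieties. *Linear Algebra Appl.* 521 (2017), 254–262.

[Ga2] M. Gałązka. Multigraded apolarity. *Math. Nachr.* 296 (2023), 286–313.

[GMOW] A. Garg, V. Makam, R. Oliveira and A. Wigderson. More barriers for rank methods, via a "numeric to symbolic" transfer. *FOCS 2019*, 824–844. arXiv:1904.04299.

[Lo] B. Lovitz. Explicit tensors beyond the linear flattening barrier. arXiv:2610.08504, 2026.

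[MZ] G. Moshkovitz and D. G. Zhu. Schur complements for tensors and multilinear commutative rank. arXiv:2603.11038, 2026.

[We] J. H. M. Wedderburn. *Lectures on Matrices*. AMS Colloquium Publications 17, 1934.
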